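# PATH DECOMPOSITIONS FOR MARKOV CHAINS VIA RECORD EVENTS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Kersting and Memişoğlu which decomposes a Markov chain, on an arbitrary state space, at the maximum of a harmonic function. At a record time the independent level in their construction cancels the density of the $h$-transform, and the events observed at record times form a $\pi$-system which determines the path up to its maximum. The same argument gives the dual decomposition and applies to superharmonic functions.

**1. Introduction and main results.** A Brownian path with negative drift can be assembled from a piece that climbs to the maximum and a piece that stays below it. This was discovered by Williams (1974). We recall his result as background only.

THEOREM 1 (Williams). *Run a Brownian motion with drift $1$ from the origin until it reaches an independent exponential level of mean $1/2$. Continue with a Brownian motion with drift $-1$, conditioned to remain below that level. The resulting path is a Brownian motion with drift $-1$.*

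The Markov property after such extremal times was studied by Jacobsen (1974) and Millar (1978), and decompositions of random walks and Lévy processes by Bertoin (1993) and Chaumont (1996), among others. Kersting and Memişoğlu (2004) found a version for every Markov chain with a nonnegative harmonic function. Their results are Theorems 2 and 3 below, numbered as in their paper. Our purpose is to prove them more simply.

Let $P$ be a probability kernel on an arbitrary measurable space $(S,\mathcal S)$. Write $X=(X_n)_{n\ge0}$ for the coordinate process on the path space $\Omega=S^{\mathbb N_0}$, $\mathcal F$ for the product $\sigma$-field, $\mathcal F_n=\sigma(X_0,\dots,X_n)$, and $\theta_m$ for the shift by $m$ steps. Let $h:S\to[0,\infty)$ be measurable and harmonic, that is, $Ph=h$. On $S^h:=\{h>0\}$ we have the probability kernel $P^h(x,dy):=P(x,dy)h(y)/h(x)$. The laws $\mathbf P_x$ and $\mathbf P^h_x$ of the two chains started at $x\in S^h$ are related by the usual formula

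$$\mathbf E^h_x[F]=\mathbf E_x\Big[F\,\frac{h(X_n)}{h(x)}\Big],\qquad F\ge0\text{ and }\mathcal F_n\text{-measurable}.\tag{1}$$

THEOREM 2 (Decomposition at the maximum). *Fix $o\in S^h$. On a probability space with measure $\mathbb P$, let $\hat X$ have law $\mathbf P^h_o$, and let $Y$ be independent of $\hat X$ with $\mathbb P(Y>y)=h(o)/y$ for $y\ge h(o)$. Put*

$$T:=\sup\{n\ge0:\ h(\hat X_m)<h(\hat X_n)\le Y\text{ for all }m<n\}.$$

*Given $(\hat X,Y)$ with $T<\infty$, let $\check X$ be a $P$-chain started at $\hat X_T$ and conditioned never to leave $\{x:h(x)\le h(\hat X_T)\}$. Then*

$$\bar X_n:=\begin{cases}\hat X_n,&n<T,\\ \check X_{n-T},&n\ge T,\end{cases}$$

*defines a process with law $\mathbf P_o$.*

THEOREM 3 (Decomposition at the minimum). *Fix $o\in S^h$. Let $\check X^*$ have law $\mathbf P_o$, and let $U$ be independent of $\check X^*$ and uniform on $(0,h(o))$. Put*

$$T^*:=\sup\{n\ge0:\ h(\check X^*_m)>h(\check X^*_n)\ge U\text{ for all }m<n\}.$$

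*Given $(\check X^*,U)$ with $T^*<\infty$, let $\hat X^*$ be a $P^h$-chain started at $\check X^*_{T^*}$ and conditioned never to leave $\{x:h(x)\ge h(\check X^*_{T^*})\}$. Then*

$$\bar X^*_n:=\begin{cases}\check X^*_n,&n<T^*,\\ \hat X^*_{n-T^*},&n\ge T^*,\end{cases}$$

*defines a process with law $\mathbf P^h_o$.*

The times $T$ and $T^*$ may be infinite, in which case no second piece is attached. The proofs also show that the conditioning events have positive probability.

REMARK 1 (Comparison with the original proof). The only earlier proof of Theorem 2 known to us is that of Kersting and Memişoğlu. It evaluates the events $\{T=m\}$ and $\{T>n\}$, both of which involve the overshoot of $h(\hat X)$ at a future passage time. This takes two first-passage identities, obtained by optional stopping, and two computations with iterated kernels. Two more lemmas show that the conditioning is possible and identify the conditioned kernel. Theorem 3 is then reached by approximating $h$ with $h+\varepsilon$.

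We evaluate only the event $\{T\ge n\}$, and only when $n$ is a record time. There it simply says that $h(\hat X_n)\le Y$, so the future plays no role. The tools are formula (1), the uniqueness theorem for measures and the Markov property at a fixed time.

REMARK 2 (Sources of the ideas). Changing measure by (1) and splitting according to the time of the maximum are already features of the original proof. The cancellation in (2) below is the principle of rejection sampling. For random walks, Ensor and Glynn (2000) used it, with a single exponential level, to sample the maximum. Blanchet and Sigman (2011) and Blanchet and Wallwater (2015) use acceptance and rejection to sample upward path segments. The last step of our proof is the elementary discrete-time case of the post-extremum Markov property in Millar (1978). What we add is the reduction to record events in Lemma 4, which makes the cancellation sufficient.

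Section 2 contains the proofs. Section 3 treats superharmonic functions and illustrates them with random walks.

**2. Proof of the main results.** Call $n$ a *record* of a path $\omega$ if $h(\omega_m)<h(\omega_n)$ for all $m<n$. In particular, $0$ is always a record. Let $R_n\in\mathcal F_n$ be the set of paths with a record at $n$, and let $\tau(\omega)\le\infty$ be the supremum of the records of $\omega$. A *record event* is a set $A$ such that, for some $n$,

$$A\in\mathcal F_n\quad\text{and}\quad A\subset R_n.$$

LEMMA 4. *Two probability measures on $\Omega$ which agree on all record events give the same distribution to the pair $(\tau,(X_{n\wedge\tau})_{n\ge0})$.*

PROOF. The intersection of record events for times $m\le n$ is a record event for time $n$. The record events therefore form a $\pi$-system, and the two measures agree on the $\sigma$-field $\mathcal G$ that it generates. For $D\in\mathcal S$,

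$$\{X_k\in D,\ \tau\ge k\}=\bigcup_{n\ge k}\big(\{X_k\in D\}\cap R_n\big)\in\mathcal G .$$

Taking $D=S$ shows that $\tau$ is $\mathcal G$-measurable. So is $X_{n\wedge\tau}$, because $\{X_{n\wedge\tau}\in D\}$ is the union over $k\le n$ of the sets $\{X_k\in D,\tau\ge k\}\cap\{n\wedge\tau=k\}$. $\square$

The next lemma holds the only computation involving $Y$.

LEMMA 5. *The pair $(T,(\hat X_{n\wedge T})_{n\ge0})$ is distributed as $(\tau,(X_{n\wedge\tau})_{n\ge0})$ under $\mathbf P_o$.*

PROOF. Put $Z_n:=\hat X_{n\wedge T}$. The records of $Z$ are the records $n\le T$ of $\hat X$. Since $h$ increases along records, these are exactly the records $n$ of $\hat X$ with $h(\hat X_n)\le Y$.

Let $A$ be a record event for time $n$. Then $\{Z\in A\}=\{\hat X\in A,\ h(\hat X_n)\le Y\}$, and $h(\hat X_n)\ge h(o)$ whenever $\hat X\in A$. Integrating out $Y$ and applying (1) gives

$$\mathbb P(Z\in A)=\mathbf E^h_o\Big[\frac{h(o)}{h(X_n)};A\Big]=\mathbf P_o(A).\tag{2}$$

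Now apply Lemma 4 to $\mathbf P_o$ and the law of $Z$, noting that $\tau(Z)=T$ and $Z_{n\wedge T}=Z_n$. $\square$

PROOF OF THEOREM 2. Since $\{\tau=0\}=\{h(X_n)\le h(X_0)\text{ for all }n\}$, the conditioned chain started at $x\in S^h$ has law

$$K_x:=\mathbf P_x(\,\cdot\mid\tau=0).$$

This is well defined, because Lemma 5 with $o=x$ gives $\mathbf P_x(\tau=0)=\mathbb P(T=0)>0$. Indeed, given $\hat X$, either there is no record after time $0$, or the first such record has a value above $h(o)$, and $Y$ falls below that value with positive probability.

Let $m<\infty$, $A\in\mathcal F_m$ and $B\in\mathcal F$. We have $\{\tau=m\}=R_m\cap\theta_m^{-1}\{\tau=0\}$, and $X_m\in S^h$ holds $\mathbf P_o$-a.s. on $R_m$. Hence

$$\begin{aligned}
\mathbf P_o(A\cap\theta_m^{-1}B,\ \tau=m)
&=\mathbf E_o\big[K_{X_m}(B)\,\mathbf P_{X_m}(\tau=0);\ A\cap R_m\big]\\
&=\mathbf E_o\big[K_{X_m}(B);\ A,\ \tau=m\big]\\
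&=\mathbb E\big[K_{\hat X_m}(B);\ \hat X\in A,\ T=m\big]\\
&=\mathbb P(\bar X\in A\cap\theta_m^{-1}B,\ T=m).
\end{aligned}$$

The first two equalities are the Markov property at time $m$, the third is Lemma 5, and the fourth is the definition of $\bar X$. The sets $A\cap\theta_m^{-1}B$ form a $\pi$-system which contains $\Omega$ and generates $\mathcal F$. Therefore

$$\mathbf P_o(C,\ \tau=m)=\mathbb P(\bar X\in C,\ T=m)\qquad\text{for all }C\in\mathcal F.$$

For $m=\infty$ this identity is part of Lemma 5, since then stopping has no effect and $\bar X=\hat X$. Summing over $m\le\infty$ proves the theorem. $\square$

PROOF OF THEOREM 3. Define records, and with them $R_n$ and $\tau$, by means of $-h$ instead of $h$. Lemma 4 used no property of $h$ except measurability, so it still holds.

The records of $Z^*_n:=\check X^*_{n\wedge T^*}$ are the records $n$ of $\check X^*$ with $h(\check X^*_n)\ge U$. At a record we now have $0\le h(\check X^*_n)\le h(o)$. For a record event $A$ for time $n$, integrating out $U$ and applying (1) therefore gives

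$$\mathbb P(Z^*\in A)=\mathbf E_o\Big[\frac{h(X_n)}{h(o)};A\Big]=\mathbf P^h_o(A).$$

Zeros of $h$ need no separate treatment here. By Lemma 4, $(T^*,Z^*)$ is distributed as $(\tau,(X_{n\wedge\tau})_{n\ge0})$ under $\mathbf P^h_o$.

Also $\mathbb P(T^*=0)>0$, because $U$ exceeds any given number below $h(o)$ with positive probability. As $o\in S^h$ is arbitrary, $K_x:=\mathbf P^h_x(\,\cdot\mid\tau=0)$ is defined for all $x\in S^h$. The $P^h$-chain stays in $S^h$, and $h(\check X^*_{T^*})\ge U>0$ when $T^*<\infty$. The second paragraph of the preceding proof and the final summation now apply, with $\mathbf P^h$, $\check X^*$, $T^*$, $\bar X^*$ in place of $\mathbf P$, $\hat X$, $T$, $\bar X$. $\square$

**3. Superharmonic functions and random walks.** Suppose only that $Ph\le h$. Adjoin an absorbing state $\partial$ with $h(\partial):=0$, and let $P^h(x,\cdot)$ give its missing mass $1-Ph(x)/h(x)$ to $\partial$. Formula (1) remains true for those $F$ which vanish on $\{X_n=\partial\}$. A path started in $S^h$ cannot have a record in the state $\partial$, so (2) is unaffected. Harmonicity was used nowhere else. *Thus Theorem 2 holds for every finite nonnegative superharmonic function $h$.*

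EXAMPLE 1. Let $X$ be a real random walk started at $0$, with step distribution $\nu$, and suppose that $\varphi(u):=\int e^{uz}\,\nu(dz)\le1$ for some $u>0$. Then $h(x)=e^{ux}$ is superharmonic. The process $\hat X$ is killed with probability $1-\varphi(u)$ at each step, and otherwise makes a step with law $e^{uz}\nu(dz)/\varphi(u)$. The level $M:=u^{-1}\log Y$ is exponential with mean $1/u$.

By Lemma 5, the path of $X$ up to its maximum is distributed as the path of $\hat X$ up to its last strict ascending ladder epoch of height at most $M$. When $\varphi(u)=1$, this is the discrete counterpart of Theorem 1 given by Kersting and Memişoğlu, and the height reached is the variable sampled by Ensor and Glynn. With killing, the description also covers walks for which $\varphi(u)=1$ has no positive solution.

## REFERENCES

BERTOIN, J. (1993). Splitting at the infimum and excursions in half-lines for random walks and Lévy processes. *Stochastic Process. Appl.* **47** 17–35.

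BLANCHET, J. and SIGMAN, K. (2011). On exact sampling of stochastic perpetuities. *J. Appl. Probab.* **48A** 165–182.

BLANCHET, J. and WALLWATER, A. (2015). Exact sampling of stationary and time-reversed queues. *ACM Trans. Model. Comput. Simul.* **25**. arXiv:1403.8117.

CHAUMONT, L. (1996). Conditionings and path decompositions for Lévy processes. *Stochastic Process. Appl.* **64** 39–54.

ENSOR, K. B. and GLYNN, P. W. (2000). Simulating the maximum of a random walk. *J. Statist. Plann. Inference* **85** 127–135.

JACOBSEN, M. (1974). Splitting times for Markov processes and a generalised Markov property for diffusions. *Z. Wahrsch. Verw. Gebiete* **30** 27–43.

KERSTING, G. and MEMİŞOĞLU, K. (2004). Path decompositions for Markov chains. *Ann. Probab.* **32** 1370–1390. arXiv:math/0410142.

MILLAR, P. W. (1978). A path decomposition for Markov processes. *Ann. Probab.* **6** 345–348.

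WILLIAMS, D. (1974). Path decomposition and continuity of local time for one-dimensional diffusions, I. *Proc. London Math. Soc. (3)* **28** 738–768.
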